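\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\mco}{\mathcal O}

\begin{document}

\title{A Short Proof of the Stability of Translating States for Self-propelled Swarms with Quadratic Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Popovici's theorem that the translating states of the planar swarm
$\ddot r_k=(1-|\dot r_k|^2)\dot r_k-\frac1n\sum_{j=1}^n(r_k-r_j)$
are stable, and that the agents of every nearby solution come together and acquire a common limiting velocity. The proof rests on two facts. An explicit quadratic energy is dissipated, up to higher order terms, at a rate proportional to $\sum_k(1-|\dot r_k|^2)^2$. The dissipation over one period in turn controls the energy, because an ellipse contained in a circle and centered elsewhere must be a point. No center manifold, normal form or averaging is needed. We also recover the sharp convergence rate $1/\sqrt t$.
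\end{abstract}

\section{Introduction}

Large groups of interacting agents often settle into simple collective motions, and the models of Kuramoto \cite{Kuramoto} and of Cucker and Smale \cite{CuckerSmale} are standard settings in which this can be proved. In those models the interaction acts directly on differences of phase or of velocity. Alignment is harder to explain when the agents respond only to each other's positions.

A basic example consists of $n$ self-propelled agents in the plane, every pair joined by a linear spring:
\begin{equation}\label{Main}
\ddot r_k=(1-|\dot r_k|^2)\dot r_k-\frac1n\sum_{j=1}^n(r_k-r_j),\qquad r_k(t)\in\R^2 .
\end{equation}
Noisy versions of this model were studied in \cite{MZ} on the line and in \cite{EEM} in the plane. Medynets and Popovici \cite{MP} proved that the agents always remain within a bounded distance of their center of mass.

\begin{notation}
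Sums run over $1,\dots,n$. We write $R=\frac1n\sum r_k$ for the center of mass, $V=\dot R$ for the mean velocity, and $V_0=V(0)$. We identify $\R^2$ with $\mathbb C$, and $a\cdot b$ is the Euclidean inner product. While $V\neq0$, we let $\Theta$ be a continuous polar angle for it, so that $V=|V|e^{i\Theta}$.
\end{notation}

\subsection{Translating States}

Two kinds of coherent motion are seen in simulations of (\ref{Main}). In the first, the agents circle a fixed center; these rotating states were proved stable by Kolon, Medynets and Popovici \cite{KMP}. The second is the subject of this paper.

\begin{definition}
A \emph{translating state} is a solution of the form $r_k(t)=c+tp$ for all $k$, where $c,p\in\R^2$ and $|p|=1$.
\end{definition}

For a class of potentials, nonlinear stability of flocks was established by Carrillo, Huang and Martin \cite{CHM} under hypotheses on the linearization. As noted in \cite{Popovici}, the system (\ref{Main}) violates these hypotheses once $n\geq3$. The following statement is the main theorem of \cite{Popovici}.

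\begin{theorem}[Popovici]\label{MainTh}
For every $\epsilon>0$ there is $\delta>0$ with the following property. Suppose that a solution of (\ref{Main}) satisfies, for all $k,l$,
\begin{equation}\label{Hyp}
|r_k(0)-r_l(0)|<\delta,\qquad \big||V_0|-1\big|<\delta,\qquad |\dot r_k(0)-V_0|<\delta .
\end{equation}
Then for all $t>0$ and all $k,l$,
\begin{equation}\label{Stab}
|r_k(t)-r_l(t)|<\epsilon,\qquad \big||V(t)|-1\big|<\epsilon,\qquad |\dot r_k(t)-V_0|<\epsilon .
\end{equation}
In addition, there is $\Theta_\infty\in[0,2\pi]$ such that $|V_0-e^{i\Theta_\infty}|<\epsilon$ and, for all $k,l$,
\begin{equation}\label{Conv}
\lim_{t\to\infty}|r_k(t)-r_l(t)|=0,\qquad
\lim_{t\to\infty}\dot r_k(t)=\lim_{t\to\infty}V(t)=e^{i\Theta_\infty}.
\end{equation}
\end{theorem}

Our contribution is a new proof, in three steps. Section \ref{SecEnergy} introduces an energy $H$ and computes its dissipation. Section \ref{SecPeriod} bounds $H$ in terms of the dissipation over a time interval of length $2\pi$. Section \ref{SecStability} iterates the two estimates. The only outside tools are the Cauchy--Schwarz inequality and the basic theory of ordinary differential equations.

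\subsection{The Obstacles, and Earlier Approaches}

Linearize (\ref{Main}) at a translating state. The displacements from the center of mass satisfy $\ddot x+2\dot x+x=0$ along the direction of travel, but $\ddot y+y=0$ across it. There are thus $n-1$ undamped oscillators, all of the same frequency, and their decay is a nonlinear effect. Erdmann, Ebeling and Mikhailov \cite{EEM} described this effect by an approximate amplitude equation, valid for strong coupling. A second obstacle is that $V$ is not conserved, so the direction of travel drifts.

The proof in \cite{Popovici}, the only one we know of, passes to a frame that turns with $V$ and computes the quadratic part of a center manifold. It then introduces polar coordinates for the transverse oscillators, and builds a Lyapunov function with periodic correctors and with cutoffs for oscillators of very small amplitude. The sign of the derivative comes from a numerical inequality between averages of trigonometric polynomials. In the proof below, the sign comes from a sum of squares.

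We use no result of \cite{Popovici}, but we follow that paper in controlling the drift through $\int|\dot\Theta|\,dt$. Several other ideas have precedents. For the decoupled equation $\ddot r=(1-|\dot r|^2)\dot r-r$, a Lyapunov function with derivative $-2(1-|\dot r|^2)^2$ is given in \cite{KMP}. It contains the logarithm of the angular momentum and is suited to rotation, whereas ours produces the same dissipation near translation. Deducing decay from an observability inequality for the undamped motion is a method of Haraux \cite{Haraux}, and decay rates are obtained from difference inequalities as in Nakao \cite{Nakao}. The telescoping sum that bounds the drift is a discrete form of {\L}ojasiewicz's length estimate \cite{Loj}. To our knowledge, Propositions \ref{Energy} and \ref{Observe} are new.

\section{Constructing the Energy}\label{SecEnergy}

Put
\[
\sigma_k=r_k-R,\qquad v_k=\dot r_k,\qquad f_k=1-|v_k|^2 .
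\]
Then $\sum\sigma_k=0$, and (\ref{Main}) gives
\begin{equation}\label{State}
\dot\sigma_k=v_k-V,\qquad \dot v_k=f_kv_k-\sigma_k,\qquad \dot V=\frac1n\sum f_kv_k .
\end{equation}
Solutions exist for all $t\geq0$, because $\frac{d}{dt}\sum(|\sigma_k|^2+|v_k|^2)=2\sum f_k|v_k|^2\leq n/2$.

\begin{notation}
For a unit vector $p$, let $z_k=p\cdot v_k-1=p\cdot(v_k-p)$ and define
\begin{equation}\label{DefH}
H_p=\sum\big(|\sigma_k|^2+|v_k-p|^2\big)+\sum\big((p\cdot\sigma_k)^2+z_k^2\big),
\qquad H=\min_{|p|=1}H_p .
\end{equation}
\end{notation}

So $H_p$ is the squared distance to the translating state with velocity $p$, with the components along $p$ counted twice. The second sum in (\ref{DefH}) is at most the first. Since $\sum|v_k-p|^2=\sum|v_k-V|^2+n|V-p|^2$, the minimum of the first sum over $p$ is
\begin{equation}\label{DefS}
S=\sum\big(|\sigma_k|^2+|v_k-V|^2\big)+n(|V|-1)^2,
\qquad\text{and}\qquad S\leq H\leq 2S .
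\end{equation}

\begin{proposition}\label{Energy}
For each fixed unit vector $p$, every solution satisfies
\begin{equation}\label{Identity}
\dot H_p=-2\sum f_k^2+2\sum f_kz_k^2 .
\end{equation}
Whenever $H_p\leq\frac14$, we have $\dot H_p\leq-\sum f_k^2+\frac12H_p^3$.
\end{proposition}

\begin{proof}
Differentiate the two sums in (\ref{DefH}) using (\ref{State}). The terms containing $\sigma_k$ add up to $(p-V)\cdot\sum\sigma_k$ in the first case and to $(1-p\cdot V)\,p\cdot\sum\sigma_k$ in the second, so they vanish. What remains is
\begin{align*}
\frac12\frac{d}{dt}\sum\big(|\sigma_k|^2+|v_k-p|^2\big)&=\sum f_k\,v_k\cdot(v_k-p)=\sum f_k(-f_k-z_k),\\
\frac12\frac{d}{dt}\sum\big((p\cdot\sigma_k)^2+z_k^2\big)&=\sum f_k\,(p\cdot v_k)\,z_k=\sum f_k(z_k+z_k^2).
\end{align*}
Adding these gives (\ref{Identity}).

Now let $H_p\leq\frac14$ and $d_k=|v_k-p|$. Then $|z_k|\leq d_k\leq\frac12$. Expanding $d_k^2$ gives $2z_k=-f_k-d_k^2$, and therefore
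\[
2|f_k|z_k^2\leq|f_k|\,d_k\,(|f_k|+d_k^2)\leq\tfrac12f_k^2+|f_k|d_k^3\leq f_k^2+\tfrac12d_k^6 .
\]
Sum over $k$ and use $\sum d_k^6\leq(\sum d_k^2)^3\leq H_p^3$.
\end{proof}

\section{The Dynamics over One Period}\label{SecPeriod}

Throughout this section we fix an interval $I=[t_0,t_0+2\pi]$, we set
\[
h=H(t_0),\qquad F=\Big(\int_I\sum f_k^2\,dt\Big)^{1/2},
\]
and we assume that $h\leq\frac18$.

\begin{proposition}\label{OnePeriod}
On $I$ we have $H\leq2h$, $|v_k|\leq\frac32$ and $|V|\geq\frac12$. Moreover,
\begin{equation}\label{Drop}
H(t_0+2\pi)\leq h-F^2+8\pi h^3 .
\end{equation}
\end{proposition}

\begin{proof}
If $h=0$, the solution is a translating state and the claims are clear. Otherwise fix $p$ with $H_p(t_0)=h$. As long as $H_p\leq2h$, Proposition \ref{Energy} gives $\dot H_p\leq-\sum f_k^2+4h^3$. Since $8\pi h^3<h$, the function $H_p$ cannot reach $2h$ within $I$. Hence $|v_k-p|\leq\frac12$ and $|V-p|\leq\frac12$ on $I$. Integrating the inequality over $I$ and using $H\leq H_p$ gives (\ref{Drop}).
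\end{proof}

Next we show that $F$ cannot be much smaller than $h$. When $F$ is small, each velocity $v_k$ nearly traces an ellipse centered at $V(t_0)$, and it also stays near the unit circle. This forces the ellipse to be small.

\begin{proposition}\label{Observe}
There is a constant $K\geq1$, depending only on $n$, such that $h\leq KF$.
\end{proposition}

\begin{proof}
We may take $t_0=0$. Write $\mco(F)$ for a quantity whose modulus is at most $F$ times a constant depending only on $n$. By Cauchy--Schwarz, $\int_I|f_k|\,dt=\mco(F)$. By (\ref{State}),
\[
\dot V=\frac1n\sum f_jv_j,\qquad \ddot\sigma_k+\sigma_k=f_kv_k-\frac1n\sum f_jv_j .
\]
As $|v_j|\leq\frac32$, both right-hand sides have $L^1(I)$ norm $\mco(F)$. So on $I$ we have $V=V_0+\mco(F)$ and, by variation of constants, $\dot\sigma_k=\dot\sigma_k(0)\cos t-\sigma_k(0)\sin t+\mco(F)$. In complex notation,
\[
v_k(t)=q_k(t)+\mco(F),\qquad q_k(t)=V_0+a_ke^{it}+b_ke^{-it},
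\]
where $a_k+b_k=v_k(0)-V_0$ and $a_k-b_k=i\sigma_k(0)$. The parallelogram law gives
\begin{equation}\label{Para}
2\big(|a_k|^2+|b_k|^2\big)=|\sigma_k(0)|^2+|v_k(0)-V_0|^2 .
\end{equation}
In particular $|a_k|,|b_k|\leq\frac14$ and $|q_k|\leq2$. It follows that $|q_k|^2-1=-f_k+\mco(F)$, so all Fourier coefficients of $|q_k|^2-1$ are $\mco(F)$. Those of $e^{2it}$, $e^{it}$ and $1$ are
\[
a_k\overline{b_k},\qquad a_k\overline{V_0}+\overline{b_k}V_0,\qquad |V_0|^2-1+|a_k|^2+|b_k|^2 .
\]
The second has modulus at least $|V_0|\,\big||a_k|-|b_k|\big|$, and $|V_0|\geq\frac12$. Thus $|a_k|-|b_k|$ is $\mco(F)$; being bounded, it also has square $\mco(F)$. With the first coefficient, this yields
\[
|a_k|^2+|b_k|^2=\big(|a_k|-|b_k|\big)^2+2|a_k\overline{b_k}|=\mco(F).
\]
The third coefficient now gives $(|V_0|-1)^2\leq\big||V_0|^2-1\big|=\mco(F)$. By (\ref{Para}) and (\ref{DefS}), $h\leq2S(0)=\mco(F)$.
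\end{proof}

\begin{remark}
This is where the dimension matters. Propositions \ref{Energy} and \ref{OnePeriod} hold in $\R^3$ as well, but a sphere contains small circles. These correspond to the helical solutions of \cite{MP,Popovici}, which have $F=0$ and $h>0$.
\end{remark}

\section{Proving Stability and the Rate of Convergence}\label{SecStability}

\subsection{Proving the Main Theorem}

\begin{theorem}\label{Quant}
There are positive constants $h_*$ and $C$, depending only on $n$, such that if $H(0)\leq h_*$, then $V(t)\neq0$ for all $t\geq0$, and
\begin{equation}\label{Bounds}
H(t)\leq\frac{C\,H(0)}{1+tH(0)},\qquad \int_0^\infty|\dot\Theta|\,dt\leq C\sqrt{H(0)} .
\end{equation}
\end{theorem}

\begin{proof}
Take $h_*=1/(16\pi K^2)$, which is less than $\frac18$. Let $h_j$ and $F_j$ be the quantities $h$ and $F$ of Section \ref{SecPeriod} for the interval $I_j=[2\pi j,2\pi(j+1)]$. If $h_j\leq h_*$, then Proposition \ref{Observe} gives $8\pi h_j^3\leq8\pi h_*K^2F_j^2=\frac12F_j^2$. Hence, by (\ref{Drop}),
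\begin{equation}\label{Step}
h_j-h_{j+1}\geq\frac{F_j^2}{2}\geq\frac{h_j^2}{2K^2}.
\end{equation}
By induction, $h_j\leq h_*$ and (\ref{Step}) hold for every $j\geq0$. Proposition \ref{OnePeriod} shows that $H\leq2h_j$ and $|V|\geq\frac12$ on $I_j$.

If $h_{j+1}>0$, dividing (\ref{Step}) by $h_jh_{j+1}\leq h_j^2$ gives $1/h_{j+1}-1/h_j\geq1/(2K^2)$. Therefore $h_j\leq h_0/\big(1+jh_0/(2K^2)\big)$ for all $j$, which implies the first bound in (\ref{Bounds}).

For the second bound, note that the $f_k$ are real, so (\ref{State}) gives
\[
\dot\Theta=\operatorname{Im}\frac{\dot V}{V}=\frac1n\sum f_k\operatorname{Im}\frac{v_k-V}{V}.
\]
On $I_j$ we have $\sum|v_k-V|^2\leq2h_j$ and $|V|\geq\frac12$. By Cauchy--Schwarz in $k$ and in $t$,
\[
\int_{I_j}|\dot\Theta|\,dt\leq2\sqrt{2h_j}\,\sqrt{2\pi}\,F_j\leq8\sqrt{h_j}\,F_j .
\]
On the other hand, Proposition \ref{Observe} and (\ref{Step}) give
\[
h_jF_j\leq KF_j^2\leq2K(h_j-h_{j+1})\leq4K\sqrt{h_j}\,\big(\sqrt{h_j}-\sqrt{h_{j+1}}\big).
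\]
Thus $\int_{I_j}|\dot\Theta|\,dt\leq32K(\sqrt{h_j}-\sqrt{h_{j+1}})$, which is also true when $h_j=0$. Summing over $j$ gives $\int_0^\infty|\dot\Theta|\,dt\leq32K\sqrt{h_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTh}]
By (\ref{Hyp}) we have $|\sigma_k(0)|<\delta$, so $H(0)\leq2S(0)\leq6n\delta^2$. For small $\delta$, Theorem \ref{Quant} applies. Together with (\ref{DefS}), it shows that $|\sigma_k|$, $|v_k-V|$ and $\big||V|-1\big|$ are at most $C'\delta$ for all $t\geq0$ and tend to zero, where $C'$ depends only on $n$. It also shows that $|\Theta(t)-\Theta(0)|\leq C'\delta$ and that $\Theta(t)$ converges. Let $\Theta_\infty$ be the limit, reduced modulo $2\pi$. Then (\ref{Conv}) holds, and
\begin{gather*}
|r_k-r_l|\leq2C'\delta,\qquad |V_0-e^{i\Theta_\infty}|\leq2C'\delta,\\
|v_k-V_0|\leq|v_k-V|+\big||V|-1\big|+|\Theta-\Theta(0)|+\big|1-|V_0|\big|\leq4C'\delta .
\end{gather*}
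It remains to take $\delta$ so small that $4C'\delta<\epsilon$.
\end{proof}

\subsection{The Rate of Convergence}

The proof of Theorem \ref{MainTh} is complete. We add a direct derivation of the rate $1/\sqrt t$ found in \cite{Popovici}, including its sharpness.

\begin{corollary}\label{Rate}
Let $H(0)\leq h_*$ and $V_\infty=\lim_{t\to\infty}V(t)$. There are constants $c_1,c_2>0$, depending on the solution, such that for large $t$
\begin{equation}\label{Upper}
\sum\big(|r_k-R|^2+|\dot r_k-V_\infty|^2\big)\leq\frac{c_1}{t}
\end{equation}
and, unless all agents move along one fixed line,
\begin{equation}\label{Lower}
\sum\big(|r_k-R|^2+|\dot r_k-V|^2\big)\geq\frac{c_2}{t}.
\end{equation}
\end{corollary}

\begin{proof}
Here $t$ is large, and all constants may depend on the solution. Theorem \ref{Quant}, applied with initial time $t$, shows that $V(t)$ and $V_\infty$ make an angle $\mco(\sqrt{H(t)})$. So by (\ref{DefS}),
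\begin{equation}\label{Compare}
\sum\big(|\sigma_k|^2+|v_k-V_\infty|^2\big)=\mco(S),
\end{equation}
and (\ref{Upper}) follows from (\ref{Bounds}).

For (\ref{Lower}), rotate the plane so that $V_\infty=1$. Write $\sigma_k=x_k+iy_k$ and $v_k=1+z_k+iw_k$, so that $f_k=-2z_k-z_k^2-w_k^2$. The positive definite forms
\[
P=\sum(x_k^2+x_kz_k+z_k^2),\qquad Q=\sum(y_k^2+w_k^2)
\]
tend to zero, and (\ref{State}) gives $\dot Q=2\sum f_kw_k^2$. Thus $|\dot Q|\leq2Q\max_k|f_k|$. Either $Q\equiv0$, in which case the agents move along a fixed line, or $Q$ never vanishes. Assume the latter.

We have $\dot x_k=z_k-\frac1n\sum z_j$ and $\dot z_k=-2z_k-x_k+\mco(P+Q)$. Using $\sum x_k=0$, we obtain
\[
\dot P=-\sum(x_k^2+2x_kz_k+3z_k^2)-\frac1n\Big(\sum z_k\Big)^2+\mco\big(\sqrt P\,(P+Q)\big).
\]
The first sum is at least $P/2$, so $\dot P\leq-P/4+\mco(Q^2)$. Also $|\dot Q|\leq Q/16$, because $f_k\to0$. The ratio $\rho=P/Q^2$ therefore satisfies $\dot\rho\leq-\rho/8+\mco(1)$ and is bounded.

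Consequently $z_k$, $f_k$ and $|V|^2-1$ are all $\mco(Q)$. Hence $\dot Q=\mco(Q^2)$, that is, $1/Q$ has a bounded derivative, and $Q\geq c/t$ for some $c>0$. Finally, $Q=\mco(S)$ by (\ref{Compare}), while $S$ differs from the left side of (\ref{Lower}) by $n(|V|-1)^2=\mco(Q^2)$. This proves (\ref{Lower}).
\end{proof}

\begin{remark}
Theorem \ref{MainTh} extends to $\ddot r_k=(\alpha-\beta|\dot r_k|^2)\dot r_k-\gamma(r_k-R)$ for all $\alpha,\beta,\gamma>0$, with limiting speed $\sqrt{\alpha/\beta}$. Indeed, rescaling space and time gives (\ref{State}) with $f_kv_k$ replaced by $\mu f_kv_k$, where $\mu=\alpha/\sqrt\gamma$. This multiplies the right side of (\ref{Identity}) by $\mu$, and (\ref{Drop}) becomes $H(t_0+2\pi)\leq h-\mu(F^2-8\pi h^3)$, provided that also $8\pi\mu h^2<1$. The rest of the proof is unchanged, with constants depending on $n$ and $\mu$.
\end{remark}

\end{document}
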